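\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\g{\mathfrak g}
\def\k{\mathfrak k}
\def\p{\mathfrak p}
\def\ll{\mathfrak l}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\CC{\mathcal C}
\def\LL{\mathcal L}
\def\OO{\mathcal O}
\def\eps{\epsilon}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\si{\sigma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Compact components for non-Hermitian groups]{Compact Components of Relative Character Varieties for Non-Hermitian Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
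Compact components of relative character varieties of punctured spheres, of full dimension and containing Zariski dense representations, have been constructed for noncompact groups of Hermitian type. We show that the Hermitian hypothesis is not necessary. On the sphere with three punctures such components exist for every simple real Lie group with a compact Cartan subgroup, and we identify them with symplectic quotients that generalize the spaces of Euclidean triangles. On the sphere with $n$ punctures they exist for $SO(4,k)$ when $k\geq 2n-4$, and for the quaternionic forms of $F_4,E_6,E_7,E_8$ when $n\le 4,5,6,8$ respectively. This gives open sets of totally elliptic representations, with bounded mapping class group orbits, in non-Hermitian groups. We also find compact components for some groups that are not of Hodge type, including $SO(2r+1,1)$ and $SL_4(\R)$.
\end{abstract}
\maketitle

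\section{Introduction}

Let $G$ be a connected noncompact simple Lie group with trivial center, whose complexified Lie algebra $\g_\C$ is simple. Let $X=G/K$ be its symmetric space. The fundamental group of the sphere with $n\geq3$ punctures is
$$\pi_n=\langle c_1,\dots,c_n\mid c_1\cdots c_n=1\rangle,$$
and we put $R=\Hom(\pi_n,G)\cong G^{n-1}$. For an $n$-tuple $\CC=(C_1,\dots,C_n)$ of conjugacy classes in $G$, let $R_\CC$ be the set of $\rho\in R$ with $\rho(c_i)\in C_i$ for all $i$. The quotient $M_\CC=R_\CC/G$ is the relative character variety. We may think of it as the space of closed $n$-gons in $G$ whose sides lie in prescribed conjugacy classes.

Let $R^*\subset R$ be the open set of representations that fix no point of $\partial_\infty X$. The group $G$ acts properly on $R^*$ (see \S\ref{S2}). By a \emph{compact component} we mean a connected component of $R_\CC$ which lies in $R^*$ and has compact image in $M_\CC$. Special classes can produce compact components for trivial reasons, as happens with rigid local systems. This paper is about those which persist when the classes are perturbed.

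\begin{defn}
The pair $(G,n)$ has \emph{generic compact components} if there is a nonempty open set $\Omega\subset R$ such that every $\rho\in\Omega$ lies in a compact component of its own space $R_\CC$.
\end{defn}

In this situation an open dense subset of $\Omega$ consists of Zariski dense representations at which $M_\CC$ is smooth of dimension
\begin{equation}\label{dim}
(n-2)\dim G-n\rank\g_\C .
\end{equation}

The first compact components were found by Benedetto and Goldman \cite{BG}, for $PSL_2(\R)$ and $n=4$. Deroin and Tholozan \cite{DT} constructed them in $PSL_2(\R)$ for all $n$; see also \cite{Mo}. Tholozan and Toulisse \cite{TT} treated $SU(p,q)$, $Sp(2k,\R)$ and $SO^*(2k)$, and Feng and Zhang \cite{FZ} treated $SO(2,q)$. Wu \cite{Wu} interpreted such components in terms of local systems of minimal energy. All these groups are of Hermitian type. The problem of classifying compact components for general noncompact groups is discussed in \cite{Ma}. Its first step is to decide whether $G$ has to be Hermitian, and to our knowledge this has been open. The answer is no. Our first result is (see \S\ref{S4})

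\begin{thm}\label{A}
If $G$ has a compact Cartan subgroup, then $(G,3)$ has generic compact components, with elliptic boundary classes.
\end{thm}

\begin{rem}
The elliptic elements of $G$ have nonempty interior only if $G$ has a compact Cartan subgroup. So Theorem \ref{A} determines all groups for which the three-punctured sphere has generic compact components with elliptic boundary. The list includes $Sp(p,q)$, $SO(p,q)$ with $pq$ even, and all noncompact real forms of $G_2$, $F_4$, $E_7$ and $E_8$.
\end{rem}

The three-punctured sphere has no interesting mapping classes. Our next theorem shows that the phenomenon occurs for any number of punctures.

\begin{thm}\label{B}
Let $\g$ and $N$ be as in the following table, with $k\ge2$.
$$
\begin{array}{c|ccccc}
\g&\so(4,k)&\mathfrak f_{4(4)}&\mathfrak e_{6(2)}&\mathfrak e_{7(-5)}&\mathfrak e_{8(-24)}\\ \hline
N&\lfloor k/2\rfloor+2&4&5&6&8
\end{array}
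$$
Then $(G,n)$ has generic compact components, with elliptic boundary classes, for $3\le n\le N$.
\end{thm}

None of these groups is Hermitian except $SO(4,2)$. As a consequence we obtain

\begin{cor}\label{C}
In Theorems \ref{A} and \ref{B} the open set $\Omega$ can be chosen so that the following hold.
\begin{itemize}
\item[(i)] Every $\rho\in\Omega$ is totally elliptic: the image of each homotopically nontrivial simple closed curve fixes a unique point of $X$.
\item[(ii)] The orbit of each $\rho\in\Omega$ under the pure mapping class group is relatively compact in $M_\CC$.
\end{itemize}
Moreover, for all sufficiently large $d_1,\dots,d_n$, the $G$-character variety of the cocompact Fuchsian group $\langle c_1,\dots,c_n\mid c_1\cdots c_n=c_i^{d_i}=1\rangle$ has a compact component of dimension \eqref{dim} containing Zariski dense representations.
\end{cor}

One might now expect a compact Cartan subgroup to be necessary, since the Zariski closure of the monodromy of a variation of Hodge structure always has one. This too is false.

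\begin{thm}\label{D}
The pair $(G,3)$ has generic compact components if $\g=\so(2r+1,1)$ with $r\geq2$, or $\g=\so(2r+1,3)$ with $r\geq 1$. In particular this holds for $PSL_4(\R)$.
\end{thm}

Our last theorem describes the components of Theorem \ref{A}. In \S\ref{S4} we define an element $z\in G$ of order three, a compact subgroup $L$ with Lie algebra $\ll=\g^z$, and a unitary $L$-module $V=V_1\oplus V_2$ with $\g=\ll\oplus V$. Put $\si=\Ad z$, and let $\mu(v)$ be the $\ll$-component of $[v,\si v]$. Up to a constant factor, $\mu$ is the moment map of $V$. For $\lambda_1,\lambda_2,\lambda_3\in\ll$ with adjoint $L$-orbits $O_1,O_2,O_3$, set
$$N_\lambda=\{(x_1,x_2,x_3,v)\in O_1\times O_2\times O_3\times V:\ x_1+x_2+x_3=\mu(v)\}.$$
If $V$ were zero, this would be a space of triangles in the Euclidean space $\ll$.

\begin{thm}\label{E}
Suppose that $N_\lambda$ is nonempty and that $0$ is a regular value of $x_1+x_2+x_3-\mu(v)$. Let $C_i$ be the class of $z\exp(\eps^2\lambda_i)$. For all small $\eps>0$, the space $M_\CC$ has a compact component diffeomorphic, as an orbifold, to the symplectic quotient $N_\lambda/L$.
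\end{thm}

The existence theorems are proved as follows. We look for one representation $\rho_0$ which is an \emph{isolated point} of its relative character variety. When the classes are perturbed, that point swells into compact components. To show that $\rho_0$ is isolated, we prove that one component of the quadratic term of the equation $g_1\cdots g_n=1$ is definite. For a non-Hermitian group, compact and noncompact roots both contribute to this term, and the Killing form has opposite signs on them. We choose $\rho_0$ so that the corresponding cohomology classes also have opposite Hodge types. The two signs then cancel.

The use of the cup product obstruction to prove local rigidity goes back to Goldman \cite{Go}. For closed surfaces, its definiteness on the weight spaces of a central element of the centralizer was studied by Kim and Pansu \cite{KP}. The comparison of a curved polygon space with a flat one by rescaling, which we use for Theorem \ref{E}, is the technique of \cite[\S5]{KMT}.

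\section{A criterion for the existence of compact components}\label{S2}

Throughout, $\g=\k\oplus\p$ is a Cartan decomposition and $B$ is the Killing form, which is positive on $\p$ and negative on $\k$. We begin with two standard facts.

\begin{lem}\label{proper}
The set $R^*$ is open and $G$ acts properly on it. If $Q\subset R^*$ is compact, then $G\cdot Q$ is closed in $R$.
\end{lem}

\begin{proof}
Openness follows from the compactness of $\partial_\infty X$. For the rest it suffices to show that if $\rho_k\to\rho\in R^*$ and the sequence $h_k\rho_kh_k^{-1}$ is bounded, then $h_k$ is bounded. Fix $x_0\in X$. The displacement functions of the $\rho_k(c_i)$ are uniformly bounded at $x_0$ and at $h_k^{-1}x_0$. By convexity they are uniformly bounded on the segment joining these points. If $h_k$ is unbounded, the segments subconverge to a ray along which each $\rho(c_i)$ has bounded displacement. Then $\rho$ fixes the endpoint of the ray, a contradiction.
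\end{proof}

\begin{lem}\label{generic}
There is an open dense subset of $R$ consisting of Zariski dense representations with all $\rho(c_i)$ regular semisimple. At such a point $R$ is transverse in $G^n$ to $C_1\times\dots\times C_n$, and $M_\CC$ is smooth of dimension \eqref{dim}.
\end{lem}

\begin{proof}
By \cite{Ku}, $G$ has a dense subgroup with two generators. Hence the representations that act reducibly on $\g_\C$ form a proper analytic subset of $R$. The same is true of those for which some $\rho(c_i)$ is not regular semisimple.

If $\rho$ acts irreducibly, the Lie algebra of its Zariski closure is $0$ or $\g$. The first case is impossible, because a finite subgroup preserves a Cartan decomposition. Finally, the cokernel of the differential of the product map $C_1\times\dots\times C_n\to G$ at $\rho$ is dual to $\g^\rho=0$, and the centralizer of $\rho$ is trivial.
\end{proof}

Now let $\rho_0\in R$ be such that each $z_i=\rho_0(c_i)$ has finite order. Choose a common multiple $d\geq4$ of these orders. Then $\rho_0$ factors through the cocompact Fuchsian group
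$$\Ga=\pi_n/\langle\!\langle c_1^d,\dots,c_n^d\rangle\!\rangle .$$
Let $[\Ga]\in H_2(\Ga,\R)$ be the fundamental class. If $Z\in\g$ is fixed by $\rho_0$, we define a quadratic form on $H^1(\Ga,\g)$ by
$$q_Z(u)=\big\langle B(Z,[u\cup u]),[\Ga]\big\rangle .$$

\begin{prop}\label{crit}
Suppose that
\begin{itemize}
\item[(a)] the derived algebra of each centralizer $\g^{z_i}$ is compact;
\item[(b)] $\rho_0\in R^*$;
\item[(c)] $q_Z$ is definite for some $Z\in\g$ fixed by $\rho_0$.
\end{itemize}
Then every representation sufficiently close to $\rho_0$ lies in a compact component.
\end{prop}

The tangent space to $R$ at $\rho_0$ is $Z^1(\pi_n,\g)$, and the tangent space to the orbit is the space of coboundaries. Let $D\subset R^*$ be a small closed disc centered at $\rho_0$ whose tangent space is complementary to the coboundaries. We will need

\begin{lem}\label{isol}
If $D$ is small enough, then $D\cap\Hom(\Ga,G)=\{\rho_0\}$.
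\end{lem}

\begin{proof}
Otherwise there are $\rho_k\neq\rho_0$ in $D\cap\Hom(\Ga,G)$ tending to $\rho_0$. Let $t_k$ be the distance from $\rho_k$ to $\rho_0$ in $D$. For each $\ga\in\Ga$ and all large $k$, write
$$\rho_k(\ga)=\exp(t_ku_k(\ga))\rho_0(\ga).$$
After passing to a subsequence, $u_k$ converges pointwise to a nonzero tangent vector $u$ of $D$. The Campbell--Hausdorff formula gives
$$u_k(\ga\ga')-u_k(\ga)-\ga u_k(\ga')=\tfrac{t_k}2\,[u_k(\ga),\ga u_k(\ga')]+O(t_k^2).$$
Thus $u$ is a cocycle of $\Ga$, and its class is nonzero by the choice of $D$.

Apply $B(Z,\cdot)$ to this identity and evaluate on a fixed cycle representing $[\Ga]$ in the bar complex. Since $Z$ is invariant, the left side becomes a coboundary and contributes zero. Dividing by $t_k$ and passing to the limit, we get $q_Z(u)=0$. This contradicts (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
The map $(h,x)\mapsto hz_ie^xh^{-1}$ from $G\times\g^{z_i}$ to $G$ is a submersion at $(1,0)$. The subalgebra $\g^{z_i}$ is reductive in $\g$, so by (a) all its elements are semisimple. Hence every element of $G$ near $z_i$ is semisimple and has a closed conjugacy class.

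Shrink $D$ so that this applies to $\rho(c_i)$ for all $\rho\in D$, and so that Lemma \ref{isol} holds. We may also assume that $G\times D^\circ\to R$ is a submersion, where $D^\circ$ is the interior of $D$.

Let $\rho\in D^\circ$ have boundary classes $\CC$. We claim that if $\rho$ is close enough to $\rho_0$, then $R_\CC\cap\partial D=\emptyset$. If not, a limiting argument gives $\rho'\in\partial D$ such that $\Ad\rho'(c_i)$ and $\Ad z_i$ have the same characteristic polynomial for all $i$. Since $\rho'(c_i)$ is semisimple, $\rho'(c_i)^d=1$. This contradicts Lemma \ref{isol} and proves the claim.

It follows that $Q=R_\CC\cap D$ is a compact subset of $D^\circ$. The set $G\cdot Q=R_\CC\cap G\cdot D^\circ$ is open in $R_\CC$, and it is closed by Lemma \ref{proper}. It is therefore a union of components, it lies in $R^*$, and its image in $M_\CC$ is compact. Since every representation near $\rho_0$ is conjugate to such a $\rho$, the proposition follows.
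\end{proof}

\section{The signature of the quadratic form}\label{S3}

Let $S$ be the orbifold $\mathbb P^1$ with cone points $p_1,\dots,p_n$ of order $d$, so that $\pi_1(S)=\Ga$. Write $S$ as the quotient of a compact Riemann surface by a finite group. Bundles and variations of Hodge structure on $S$ are equivariant objects on that surface, and their cohomology is the invariant part of the cohomology upstairs. Let $\omega$ be the canonical bundle of $S$.

For $e_1,\dots,e_n\in\frac1d\Z$ we have a line bundle $\LL=\OO(\sum e_ip_i)$ on $S$, of degree $\sum e_i$. Its sections are those of $\OO(\sum\lfloor e_i\rfloor p_i)$ on $\mathbb P^1$. Using Serre duality we put
\begin{equation}\label{ab}
\begin{aligned}
\alpha(\LL)&=\chi(\LL\otimes\omega)=\sum_i\lceil e_i\rceil-1,\\
\beta(\LL)&=-\chi(\LL)=-\sum_i\lfloor e_i\rfloor-1 .
\end{aligned}
\end{equation}
We orient the loops $c_i$ so that the isotropy group at $p_i$ acts on $\LL$ with $c_i$ acting by $\exp(-2\pi\sqrt{-1}\,e_i)$.

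Let $\mathbb V$ be a complex variation of Hodge structure on $S$, polarized by a flat Hermitian form $h$. Suppose that its Hodge bundles $E^p$ are direct sums of line bundles as above. Call a summand positive or negative according to the sign of $h$ on it; this sign alternates with $p$. The next lemma is a special case of the twisted signature formula, for which see \cite{KPW}.

\begin{lem}\label{sign}
Suppose that $\mathbb V$ has no invariants. Then the Hermitian form $\sqrt{-1}\int h(u\wedge u)$ on $H^1(\Ga,\mathbb V)$ is nondegenerate of signature
$$\Big(\sum_{\LL\ \mathrm{positive}}\alpha(\LL)+\sum_{\LL\ \mathrm{negative}}\beta(\LL),\ \ \sum_{\LL\ \mathrm{positive}}\beta(\LL)+\sum_{\LL\ \mathrm{negative}}\alpha(\LL)\Big).$$
\end{lem}

\begin{proof}
By Deligne's Hodge theorem for variations over a compact curve \cite[\S2]{Zu}, we have
$$H^j(\Ga,\mathbb V)=\bigoplus_p\mathbb H^j(E^p\to E^{p-1}\otimes\omega).$$
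For $j=1$ the sum is orthogonal. A harmonic form in the $p$-th summand has its $(1,0)$-part in $E^{p-1}$ and its $(0,1)$-part in $E^p$. So on this summand our form is definite, with the sign of $h$ on $E^{p-1}$.

The groups $H^0$ and $H^2$ vanish, by hypothesis and by duality. Hence the $p$-th summand has dimension $\chi(E^{p-1}\otimes\omega)-\chi(E^p)$. Now sum over the $p$ of each parity.
\end{proof}

We return to $\rho_0$. Suppose that $Z$ is fixed by $\rho_0$ and that $\ad Z$ is semisimple with imaginary eigenvalues $\sqrt{-1}\,\kappa$. Write $\g_\C=\g^-\oplus\g^0\oplus\g^+$ according to the sign of $\kappa$. Suppose also that each eigenspace underlies a variation as above, polarized by $h(x,y)=B(x,\bar y)$. The positive line bundles are then the noncompact ones, and the negative line bundles are the compact ones.

\begin{prop}\label{count}
Assume that $H^1(\Ga,\g^0)=0$, that $\g^+$ has no invariants, and that
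\begin{equation}\label{zero}
\sum_{\LL\subset\g^+\ \mathrm{noncompact}}\alpha(\LL)\ +\sum_{\LL\subset\g^+\ \mathrm{compact}}\beta(\LL)=0 .
\end{equation}
Then $q_Z$ is definite.
\end{prop}

\begin{proof}
A real class has the form $u=\sum_{\kappa>0}(u_\kappa+\bar u_\kappa)$. Up to a nonzero constant,
$$q_Z(u)=\int B([Z,u]\wedge u)=2\sum_{\kappa>0}\kappa\,\sqrt{-1}\int B(u_\kappa\wedge\bar u_\kappa).$$
By Lemma \ref{sign} and \eqref{zero}, the Hermitian form on $H^1(\Ga,\g^+)$ is negative definite. So each nonzero $u_\kappa$ contributes a negative term.
\end{proof}

The simplest case is that of a finite abelian image. A character $\psi$ of $\Ga$ has \emph{exponents} $t_i\in[0,1)$, defined by $\psi(c_i)=\exp(2\pi\sqrt{-1}\,t_i)$. It is a flat line bundle of degree zero, and \eqref{ab} gives $\alpha(\psi)=\sum t_i-1$ and $\beta(\psi)=\alpha(\psi^{-1})$.

\begin{cor}\label{abel}
Let $n=3$, let the image of $\rho_0$ be a finite abelian subgroup of $K$, and let $Z\in\k$ be fixed by $\rho_0$. Suppose that
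\begin{itemize}
\item[(i)] every character in $\g^0$ has an exponent equal to zero;
\item[(ii)] every character in $\g^+$ has three nonzero exponents, whose sum is $1$ if it occurs in $\p_\C$ and $2$ if it occurs in $\k_\C$.
\end{itemize}
Then $q_Z$ is definite.
\end{cor}

\begin{proof}
Give $\p_\C$ Hodge degree $1$ and $\k_\C$ Hodge degree $0$. The trivial character has $H^1=0$. A nontrivial character with an exponent zero has $\alpha=\beta=0$, so again $H^1=0$. By (ii), every term of \eqref{zero} vanishes.
\end{proof}

\section{The sphere with three punctures}\label{S4}

\subsection{Groups with a compact Cartan subgroup}

Let $T\subset K$ be a compact Cartan subgroup of $G$. By the theorem of Borel and de Siebenthal \cite[Theorem 6.96]{Kn}, there is a system of simple roots with exactly one noncompact member, and that member has coefficient $1$ or $2$ in the highest root. Grading the roots by this coefficient, we obtain
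$$\g_\C=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2,\qquad \p_\C=\g_{-1}\oplus\g_1 .$$
Let $Z$ be the element of the Lie algebra of $T$ which acts on $\g_j$ by $\sqrt{-1}\,j$. Its centralizer $L$ is a connected subgroup of $K$. The Lie algebra $\ll$ of $L$ has complexification $\g_0$ and center $\R Z$. Put
$$z=\exp(2\pi Z/3),\qquad V_j=\g\cap(\g_j\oplus\g_{-j}),\qquad V=V_1\oplus V_2 .$$
Then $z^3=1$ and $\g^z=\ll$. The space $V_2$ is zero when the coefficient is $1$, which is the Hermitian case.

\begin{proof}[Proof of Theorem \ref{A}]
Take $\rho_0(c_1)=\rho_0(c_2)=\rho_0(c_3)=z$. Since $\g^z$ is compact, $z$ fixes a unique point of $X$ and no point of $\partial_\infty X$. This gives (a) and (b) of Proposition \ref{crit}.

The action on $\g^0=\g_0$ is trivial. The exponents are $(\frac13,\frac13,\frac13)$ on $\g_1\subset\p_\C$, and $(\frac23,\frac23,\frac23)$ on $\g_2\subset\k_\C$. So Corollary \ref{abel} gives (c). Elements near $z$ are conjugate into $L$, and are therefore elliptic.
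\end{proof}

\subsection{Groups without a compact Cartan subgroup}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\chi_1,\chi_2,\chi_3$ be the real characters whose exponents are the permutations of $(\frac12,\frac12,0)$. Their product is trivial, so together they define a representation in $SO(3)$. Let $\phi$ and $\psi$ be the characters with exponents $(\frac13,\frac13,\frac13)$ and $(\frac7{10},\frac7{10},\frac35)$.

Write the positive space as $\R^{2r+1}=\R^3\oplus\C^{r-1}$, and let $\rho_0$ act on it by $\chi_1\oplus\chi_2\oplus\chi_3$ and by the scalar $\phi$. The negative space is $\R$ or $\R\oplus\C$. Let $\rho_0$ act trivially on $\R$, and by $\psi$ on $\C$. Let $Z$ act by $\sqrt{-1}$ on $\C^{r-1}$, by $2\sqrt{-1}$ on $\C$, and by zero elsewhere.

The Lie algebra $\g$ is the exterior square of the standard representation. The characters in $\g^0$ are trivial or equal to some $\chi_j$. Those in $\g^+$ are among the following; we list exponents up to order.
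$$
\begin{array}{c|c|c}
\text{character}&\text{occurs in}&\text{exponents}\\ \hline
\phi^2&\k_\C&(2/3,\ 2/3,\ 2/3)\\
\phi\chi_j&\k_\C&(5/6,\ 5/6,\ 1/3)\\
\psi&\k_\C&(7/10,\ 7/10,\ 3/5)\\
\phi&\p_\C&(1/3,\ 1/3,\ 1/3)\\
\psi\chi_j&\p_\C&(1/5,\ 1/5,\ 3/5)\text{ or }(1/5,\ 7/10,\ 1/10)\\
\psi\phi&\p_\C&(1/30,\ 1/30,\ 14/15)\\
\psi\phi^{-1}&\p_\C&(11/30,\ 11/30,\ 4/15)
\end{array}
$$
Corollary \ref{abel} applies and gives (c).

The characters in $\p_\C\cap\g^0$ are $\chi_1,\chi_2,\chi_3$, each occurring once. So $\rho_0$ fixes no nonzero vector of $\p$. Since $\rho_0$ fixes a point of $X$, this gives (b). For each $i$ exactly one $\chi_j$ is trivial on $c_i$, so $\p^{z_i}$ is a line. A noncompact simple factor of $\g^{z_i}$ would contribute at least a plane to $\p^{z_i}$. This gives (a), and Proposition \ref{crit} completes the proof. The last assertion is the case $\so(3,3)\cong\mathfrak{sl}_4(\R)$.
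\end{proof}

\section{Quaternionic groups and spheres with more punctures}\label{S5}

In this section we prove Theorem \ref{B}. The representation $\rho_0$ will no longer have finite image. It will be a twist of a hypergeometric representation in $SU(1,n-2)$, of the kind studied in \cite{DM}.

\subsection{The root systems}

Let $T$ be a compact Cartan subgroup, with Lie algebra $\mathfrak t$. We identify $\sqrt{-1}\,\mathfrak t$ with its dual by the invariant inner product for which long roots have square length $2$. In each case there are orthonormal vectors $\eps_1,\dots,\eps_N$ such that all $\pm\eps_j\pm\eps_l$ with $j\neq l$ are roots, and every other root $\ga$ is of one of three kinds:
\begin{itemize}
\item $\ga=\pm\eps_j$;
\item $\ga$ is orthogonal to all the $\eps_j$;
\item $(\ga,\eps_j)=\pm\frac12$ for all $j$.
\end{itemize}
For $\so(4,k)$ this is the usual description of $B_N$ or $D_N$. In the exceptional cases it comes from the subsystems $B_4\subset F_4$, $D_5\subset E_6$, $D_6+A_1\subset E_7$ and $D_8\subset E_8$.

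The real forms in Theorem \ref{B} are the quaternionic ones \cite{Wo}. This means that for some long root $\theta$, a root $\ga$ is noncompact exactly when $(\ga,\theta)=\pm1$. Since long roots are conjugate, we may take $\theta=\eps_1+\eps_2$.

Fix $n$ with $3\le n\le N$ and put $m=n-2$. From now on the indices $j,l$ run from $3$ to $n$. The roots $\eps_2-\eps_j$ generate a subalgebra $\su(1,m)$ of $\g$. It commutes with the $2$-torus $T'\subset T$ whose Lie algebra is spanned by $\sqrt{-1}\,\eps_1$ and $\sqrt{-1}\,(\eps_2+\dots+\eps_n)$. We thus have a homomorphism $SU(1,m)\times T'\to G$. Put
$$\zeta=n\eps_1+\eps_2+\dots+\eps_n,\qquad Z=\sqrt{-1}\,\zeta .$$

\subsection{The construction of the representation}

Let $\delta>0$ be a small rational number, and put $c=m(n+1)\delta$. Define
\begin{align*}
e_1&=2(n-1)\delta\,\eps_1+\big(1-\tfrac1n+c\big)\eps_2-2n\delta\sum_j\eps_j,\\
e_2=\dots=e_n&=-2\delta\,\eps_1-\tfrac1n\,\eps_2+\delta\sum_j\eps_j .
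\end{align*}
We take $d$ sufficiently divisible for all the bundles below to be defined on $S$. To a weight $\ga$ we attach the line bundle
$$\LL_\ga=\OO\Big(\sum_i(\ga,e_i)\,p_i\Big).$$
The degrees of $\LL_{\eps_1}$, $\LL_{\eps_2}$ and $\LL_{\eps_j}$ are $0$, $c$ and $-c/m$.

Write $x=(\ga,e_1)$ and $y=(\ga,e_2)$. We will meet three types of weights, for which \eqref{ab} gives the following values.
$$
\begin{array}{c|c|c|c|c}
\text{type}&x&y&\alpha(\LL_\ga)&\beta(\LL_\ga)\\ \hline
\mathrm{I}&0<x<1&-1<y<0&0&m\\
\mathrm{II}&-1<x<0&0<y<1&m&0\\
\mathrm{III}&-1<x<0&-1<y<0&-1&m+1
\end{array}
$$

Put $\mathcal A=\LL_{\eps_2}$ and $\mathcal B=\LL_{\eps_3}=\dots=\LL_{\eps_n}$. The weight $\eps_3-\eps_2$ has type II, so $H^0(\mathcal A^{-1}\mathcal B\otimes\omega)$ has dimension $m$. A basis $s_1,\dots,s_m$ of this space defines a Higgs field
$$\Phi=(s_1,\dots,s_m):\mathcal A\to\mathcal B\otimes\C^m\otimes\omega$$
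on the bundle $U=\mathcal A\oplus(\mathcal B\otimes\C^m)$, which has degree zero.

\begin{lem}
The Higgs bundle $(U,\Phi)$ is stable.
\end{lem}

\begin{proof}
Given an invariant subbundle, take its intersection with $\mathcal B\otimes\C^m$ and its image in $\mathcal A$. Their sum is an invariant subsheaf of the same rank and degree. So it suffices to consider subbundles of the form $\mathcal B\otimes F$ or $\mathcal A\oplus(\mathcal B\otimes F)$, where $F$ is a subbundle of the trivial bundle $\OO^m$ on $\mathbb P^1$.

A nonzero subbundle of the first form has negative degree, since $\deg\mathcal B<0$. A proper invariant subbundle of the second form has $F\neq\OO^m$, and $F$ contains the line spanned by $(s_1,\dots,s_m)$. The sections $s_1,\dots,s_m$ are linearly independent, so $F$ is not constant. Hence $\deg F\le-1$, and the total degree is at most $c-1<0$.
\end{proof}

By Simpson's theorem \cite[Theorem 1 and \S8]{Si}, a stable system of Hodge bundles of degree zero on a compact curve, equivariant under a finite group, comes from an irreducible equivariant polarized variation of Hodge structure. We apply this to $U$, twisted by the line bundle of degree zero whose divisor is $-\frac1{m+1}$ times that of $\det U$. We obtain an irreducible representation $\Ga\to SU(1,m)$.

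The components of $e_1,\dots,e_n$ along $\eps_1$ and $\eps_2+\dots+\eps_n$ add up to zero. They therefore define a flat $T'$-bundle on $S$. Let $\rho_0$ be the resulting homomorphism
$$\Ga\to SU(1,m)\times T'\to G .$$
It fixes $Z$. The associated local system $\g_\C$ is a variation of Hodge structure. Its Hodge bundles are sums of the $\LL_\ga$, one for each root, and of trivial bundles for $\mathfrak t_\C$. We may assign to $\LL_\ga$ the Hodge degree $(\ga,\theta)$, because the Higgs field lies in the root spaces of $\eps_j-\eps_2$ and so lowers this degree by one. The noncompact roots are those of odd degree. Hence $B(x,\bar y)$ is a polarization.

\subsection{The proof of Theorem \ref{B}}

Let $\bar\ga$ be the projection of a root $\ga$ to the span of $\eps_1,\dots,\eps_n$. The bundle $\LL_\ga$, the number $(\ga,\zeta)$ and the compactness of $\ga$ depend only on $\bar\ga$. The roots with $(\ga,\zeta)>0$ have the following projections. Their types are read off from the formulas for $e_1$ and $e_2$, with $\delta$ small.
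$$
\begin{array}{c|c|c}
\bar\ga&&\text{type}\\ \hline
\eps_1,\ \ \eps_2,\ \ \eps_1-\eps_j,\ \ \eps_2+\eps_j,\ \ \frac12(\eps_1+\eps_2\pm\dots\pm\eps_n)&\text{noncompact}&\mathrm{I}\\
\eps_j,\ \ \eps_j+\eps_l,\ \ \eps_1-\eps_2,\ \ \frac12(\eps_1-\eps_2\pm\dots\pm\eps_n)&\text{compact}&\mathrm{II}\\
\eps_1+\eps_2&\text{compact}&\mathrm{I}\\
\eps_1+\eps_j&\text{noncompact}&\mathrm{III}
\end{array}
$$
For example, $\eps_1+\eps_j$ has $(x,y)=(-2\delta,-\delta)$, while $\eps_1-\eps_j$ has $(x,y)=((4n-2)\delta,-3\delta)$.

The first two rows contribute nothing to the sum \eqref{zero}. The third row consists of one root, which contributes $m$. The fourth row consists of $m$ roots, each of which contributes $-1$. Hence \eqref{zero} holds. Also, $x$ is not an integer for any root in the table. So $z_1$ fixes no nonzero vector of $\g^+$, and $\g^+$ has no invariants.

A root with $(\ga,\zeta)=0$ is either a root of $\su(1,m)$ or has $\bar\ga=0$. Thus $\g^0$ is the sum of $\su(1,m)_\C$ and a trivial module. The trivial module has $H^1=0$. The module $\su(1,m)_\C$ has no invariants, by irreducibility. It consists of $m^2$ trivial line bundles, each with $\alpha+\beta=-2$, and of $2m$ line bundles $\LL_{\pm(\eps_2-\eps_j)}$, each with $\alpha+\beta=m$. By Lemma \ref{sign}, its $H^1$ has dimension $-2m^2+2m^2=0$.

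Proposition \ref{count} now shows that $q_Z$ is definite. Finally, every noncompact root is, up to sign, in the table or equal to some $\eps_2-\eps_j$. Neither $x$ nor $y$ is an integer for such a root. So each $\g^{z_i}$ is compact. As in the proof of Theorem \ref{A}, this gives (a) and (b) of Proposition \ref{crit}, and it shows that nearby classes are elliptic. \qed

\section{The geometry of the compact components}\label{S6}

\subsection{Bending and simple closed curves}

\begin{proof}[Proof of Corollary \ref{C}]
In Theorems \ref{A} and \ref{B}, the centralizers of the $z_i$ are compact. Shrinking $\Omega$, we may assume the same for $\rho(c_i)$ whenever $\rho\in\Omega$. Each element of $C_i$ then has a unique fixed point in $X$, and this point depends continuously on the element.

Let $\ga$ be a nonperipheral simple closed curve. It splits $\pi_n$ as an amalgamated product over $\langle\ga\rangle$. Choose peripheral elements $a$ and $b$ in the two factors, and let $x_a$ and $x_b$ be the fixed points of $\rho(a)$ and $\rho(b)$. The distance $d(x_a,x_b)$ is a continuous $G$-invariant function on $R_\CC$. It is therefore bounded on the compact component of $\rho$.

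Let $h$ lie in the identity component of the centralizer of $\rho(\ga)$, and bend $\rho$ by conjugating the second factor by $h$. The result lies in the same component of $R_\CC$, so $d(x_a,hx_b)$ is bounded independently of $h$. Since the centralizer is closed and has finitely many components, it is compact. It contains $\rho(\ga)$, and (i) follows.

The pure mapping class group preserves the semialgebraic set $R_\CC$, which has finitely many components, and it permutes the compact ones. This gives (ii).

For the last assertion, choose $\rho\in\Omega$ as in Lemma \ref{generic}. By transversality, every tuple of classes near that of $\rho$ is realized by a representation near $\rho$. The $d_i$-torsion points of $T$ become dense as $d_i\to\infty$. So for all large $d_1,\dots,d_n$ we may arrange that $\rho(c_i)^{d_i}=1$. A conjugacy class of finite order is open and closed in $\{g:g^{d_i}=1\}$. Hence the compact component of $\rho$ is a component of the representation variety of the Fuchsian group.
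\end{proof}

\subsection{The comparison with Euclidean triangles}

We use the notation of \S\ref{S4}. Give $V_j$ the complex structure $J=\frac1j\ad Z$. Give $V$ the inner product $\langle\,,\rangle$ which equals $B$ on $V_1$ and $-B$ on $V_2$. Then $L$ acts unitarily on $V$, and $\si=-\frac12\pm\frac{\sqrt3}2J$, with the plus sign on $V_1$ and the minus sign on $V_2$.

\begin{lem}\label{moment}
For $\xi\in\ll$ we have $B(\xi,\mu(v))=\frac{\sqrt3}2\langle[\xi,v],Jv\rangle$. In particular
$$B(Z,\mu(v))=\tfrac{\sqrt3}2\big(|v_1|^2+2|v_2|^2\big),$$
where $v_j$ is the component of $v$ in $V_j$.
\end{lem}

\begin{proof}
By invariance, $B(\xi,[v,\si v])=B([\xi,v],\si v)$. The summands $V_1$ and $V_2$ are orthogonal, and $B([\xi,v],v)=0$. So this equals
$$\tfrac{\sqrt3}2\big(B([\xi,v_1],Jv_1)-B([\xi,v_2],Jv_2)\big).\qedhere$$
\end{proof}

Thus $N_\lambda$ is the zero level of a proper moment map on $O_1\times O_2\times O_3\times V$. It is compact, and it is connected by \cite{LMTW}. Reduction of $V$ by the center of $L$ at a nonzero level in the image gives a weighted projective space with weights $1$ and $2$. The space $N_\lambda/L$ is a symplectic quotient of the product of this space with $O_1\times O_2\times O_3$.

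\begin{proof}[Proof of Theorem \ref{E}]
Since $\si-1$ is invertible on $V$, the map $(v,x)\mapsto e^vze^xe^{-v}$ is a chart for $G$ near $z$, defined on a small ball in $V\times\ll$. It takes the points with $x\in\eps^2O_i$ onto an open subset of $C_i$. Consider the triples
$$g_1=e^vze^{x_1}e^{-v},\qquad g_2=e^wze^{x_2}e^{-w},\qquad g_3=ze^{x_3},$$
where $x_i\in\eps^2O_i$ and $v,w$ lie in a fixed small ball of $V$. As $z^3=1$ and $z$ commutes with $L$, the closing condition $g_1g_2g_3=1$ reads
$$e^ve^{x_1}e^{-\si v}e^{\si w}e^{x_2}e^{-\si^2w}e^{x_3}=1 .$$

Take the logarithm. The linear term of its $V$-component is $(1-\si)(v+\si w)$. By the implicit function theorem, the $V$-component vanishes exactly when $w$ is a certain smooth $L$-equivariant function
$$w=-\si^{-1}v+O(|v|^2+|x||v|).$$
Substitute this into the $\ll$-component. Since $e^ve^{-\si v}e^{-v}e^{\si v}=\exp(-[v,\si v]+O(|v|^3))$, the remaining equation is
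\begin{equation}\label{close}
x_1+x_2+x_3-\mu(v)=O(|v|^3+|x||v|+|x|^2).
\end{equation}
Pair \eqref{close} with $Z$ and apply Lemma \ref{moment}. If the ball is small enough, we find that every solution has $|v|\le C\eps$, with $C$ independent of $\eps$. So for small $\eps$ the set $N(\eps)$ of solutions is compact and lies in the interior of the ball.

Now put $v=\eps v'$ and $x_i=\eps^2x_i'$, and divide \eqref{close} by $\eps^2$. We obtain an $L$-equivariant equation which is smooth in $\eps$ up to $\eps=0$, where it becomes the equation of $N_\lambda$. Its solutions stay in a fixed compact set. By the regular value hypothesis, they form a proper submersion over an interval $[0,\eps_0)$. The equivariant form of Ehresmann's theorem shows that $N(\eps)$ is $L$-diffeomorphic to $N_\lambda$.

It remains to study the map $G\times_LN(\eps)\to R_\CC$. We first show that it is injective. Suppose that $h$ conjugates $ze^{x}$ to $ze^{x'}$, where $x,x'\in\ll$ are small. The eigenvalues of these two elements on each eigenspace of $\si$ are close to the corresponding eigenvalue of $\si$. Hence $\Ad h$ preserves the three eigenspaces of $\si$. In particular it preserves $\ll$ and its center, so $\Ad h(Z)=\pm Z$. The minus sign would exchange $\g_1$ and $\g_{-1}$, which lie in different eigenspaces. So $h\in L$.

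This proves that $G\times_L\eps^2O_3\to C_3$ is a diffeomorphism. Together with the charts for $C_1$ and $C_2$, it shows that $G\times_LN(\eps)\to R_\CC$ is an open embedding. The image lies in $R^*$, because $g_3$ has a unique fixed point in $X$. It is closed by Lemma \ref{proper}, and it is connected. So it is a compact component, and its quotient by $G$ is $N(\eps)/L\cong N_\lambda/L$.
\end{proof}

\begin{rem}
We have not determined the largest $n$ for which a given non-Hermitian group has generic compact components. For $n=3$, the real forms that our results leave undecided are $\mathfrak{sl}_k(\R)$ with $k=3$ or $k\geq5$, $\su^*(2k)$ with $k\geq3$, $\so(p,q)$ with $p,q\geq5$ both odd, $\mathfrak e_{6(6)}$ and $\mathfrak e_{6(-26)}$. Do any of these have generic compact components?
\end{rem}

\end{document}
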